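\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[The Euler-alignment system with large data]{Global classical solutions with large data for the compressible Euler system with strong singular alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Euler system with pressure $\rho^\gamma$ and singular velocity alignment on the torus, in any dimension. We prove that every smooth initial datum without vacuum, however large, generates a global classical solution once the alignment is strong enough, and that this solution flocks exponentially fast. The result holds for every order of the fractional kernel and for an explicit interval of exponents $\gamma$, which always contains $2$. It rests on a maximum principle for the overdamped limit of the system, which we show to be globally well-posed for all smooth positive densities.
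\end{abstract}

\maketitle

\noindent{\tiny AMS SUBJECT CLASSIFICATIONS:} 35Q35, 35R11, 35B50, 35B25.

\section{Introduction}

This paper is concerned with the Cauchy problem for the \emph{Euler-alignment system}
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\label{eq1}\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=-\kappa\rho\int_{\R^N}\phi(x-y)\big(u(x)-u(y)\big)\rho(y)\dd y,\label{eq2}
\end{align}
posed for $t>0$ and $x\in\T^N=\R^N/\mathbb Z^N$, with data
\begin{equation}\label{eq3}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The density $\rho$ and the velocity $u$ are regarded as periodic functions on $\R^N$. The pressure is $p(\rho)=\rho^\gamma$, and $\kappa>0$ is the coupling strength. No damping is added. The communication weight is the singular kernel
\[
\phi(x)=c_\alpha|x|^{-N-2\alpha},\qquad 0<\alpha<1,
\]
normalized so that, with $\cL=(-\Delta)^{1/2}$,
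\[
\cL^{2\alpha}f(x)=\mathrm{P.V.}\int_{\R^N}\phi(x-y)\big(f(x)-f(y)\big)\dd y.
\]

The system is a hydrodynamic counterpart of the Cucker--Smale flocking model \cite{CS}, in which the pressure accounts for the spread of the individual velocities. For regular weights, the isothermal law $\gamma=1$ is derived in \cite{KMT}. A formal account of the closures leading to $\gamma=1$ and $\gamma=1+\frac2N$ is given in \cite{CTT}.

Without pressure, all smooth non-vacuum data give global solutions in one dimension \cite{DKRT,ST1,ST3}. The reason is that $\partial_xu-\kappa\cL^{2\alpha}\rho$ solves the continuity equation, a structure found in \cite{CCTT} for bounded weights. It persists for unidirectional flows; see \cite{LS} and, for $\alpha<\frac12$, the recent work \cite{TX}. For general flows in several dimensions it is destroyed by the convective term, and the known global solutions are perturbative \cite{DMPW,Shv}.

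Much less is known when pressure is present. In one dimension, Constantin, Drivas and Shvydkoy \cite{CDS} proved that for $\alpha\in(\frac56,1)$ a solution stays smooth as long as no vacuum forms. In any dimension, Chen, Tan and Tong \cite{CTT} established the local theory and constructed global solutions for small perturbations of a constant state. The small data theory was extended to critical spaces in \cite{BMTX}, to the whole space without damping in \cite{BMTX,BTX}, and to the low Mach number regime in \cite{CJ}. In all these global results the density is close to a constant. For large data, measure-valued solutions are studied in \cite{CKW}.

Our goal is to construct global classical solutions with no smallness assumption on the density or the velocity, and with no symmetry. We show that \emph{any} smooth non-vacuum datum gives a global solution when $\kappa$ is large enough, provided that
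\begin{equation}\label{range}
\gamma_*:=1+\frac{N-1}{N+1-2\alpha}\le\gamma\le2.
\end{equation}
By scaling, the same holds at fixed $\kappa$ for sufficiently dense flocks of arbitrary shape.

Strong alignment brings the velocity close to its mean very quickly, but it does not flatten the density. On times of order $\kappa$ the density undergoes a change of order one, formally governed by
\begin{equation}\label{lim0}
\partial_t\rho+\nabla\cdot(\rho V)=0,\qquad \cL^{2\alpha}(\rho V)-V\cL^{2\alpha}\rho=-\nabla h(\rho),
\end{equation}
where $h'(\rho)=p'(\rho)/\rho$. The heart of the matter is therefore a large data problem with no small parameter. For frictional damping, the corresponding limit is a heat or porous medium equation (see e.g.\ \cite{CG}), whose maximum principle is immediate. First-order models with an implicit alignment law and regular weights were studied in \cite{FST}. In \eqref{lim0}, the velocity comes from inverting a singular operator whose coefficient is the unknown density, and no comparison principle is apparent.

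We work with the ratio $G=\cL^{2\alpha}\rho/\rho$. Since \eqref{lim0} has no convective term, the structure behind the one-dimensional theory survives in every dimension, in the form
\[
\rho\,(\partial_t+V\cdot\nabla)G=\Delta h(\rho).
\]
The right side contains the Laplacian of $h(\rho)$, not of $G$. The main observation is that it nevertheless has the favorable sign at both the maximum and the minimum of $G$. At the maximum, this is a periodic form of the superharmonicity of fractional ground states. That property was proved for integer $1/\alpha$ in \cite{KS}, and for all $\alpha$ by De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} by means of complete Bernstein functions. At the minimum, we prove an inequality with a gradient term, which determines $\gamma_*$. The resulting bound on $G$ excludes vacuum and concentration, and it is subcritical.

Section 2 contains the main results and some standard estimates. Section 3 is devoted to the maximum principle and its consequences. In Section 4 we prove global regularity for \eqref{eq1}--\eqref{eq3}, and in Section 5 we pass to the limit $\kappa\to\infty$.

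Throughout, $C$ and $c$ are positive constants that may depend on $N$, $\alpha$, $\gamma$ and the regularity indices; other dependences are indicated. Integrals in $x$ are over $\T^N$. Sobolev norms are inhomogeneous, and $\cC^r=B^r_{\infty,\infty}(\T^N)$ is the H\"older--Zygmund space of order $r\in\R$.

\section{Preliminaries and main results}

\subsection{Reformulation of the problem}
The system is Galilean invariant. Moreover, let $(\rho,u)$ be a solution with coupling $\kappa$, and let $\lambda>0$, $j\in\mathbb N$ and $\ell=\lambda^{(\gamma-1)/2}$. Then
\begin{equation}\label{scaling}
\big(\lambda\rho(j\ell t,jx),\ \ell u(j\ell t,jx)\big)\quad\text{is a solution with coupling}\quad\kappa\,\lambda^{\frac{\gamma-3}2}j^{1-2\alpha}.
\end{equation}
Hence there is no loss in assuming
\begin{equation}\label{norm}
\int\rho_0\dd x=1,\qquad\int\rho_0u_0\dd x=0.
\end{equation}
Both quantities are conserved. Write
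\[
\cA_\rho v=\cL^{2\alpha}(\rho v)-v\cL^{2\alpha}\rho,
\]
and set $\e=1/\kappa$. The functions $\rho(\kappa t,x)$, still called $\rho$, and $v(t,x)=\kappa u(\kappa t,x)$ satisfy
\begin{equation}\label{eps}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \e^2(\partial_tv+v\cdot\nabla v)+\nabla h(\rho)+\cA_\rho v=0,
\end{equation}
with $v|_{t=0}=u_0/\e$ and $h'(\rho)=\gamma\rho^{\gamma-2}$.

Let $\rho$ be smooth and positive, with $\int\rho\dd x=1$. The symmetry of $\phi$ gives
\[
\cD_\rho(v,w):=\int\rho\,w\cdot\cA_\rho v\dd x=\frac12\int\!\!\int_{\R^N}\phi(x-y)\rho(x)\rho(y)\big(v(x)-v(y)\big)\cdot\big(w(x)-w(y)\big)\dd y\dd x.
\]
Together with the Poincar\'e inequality, this yields
\begin{equation}\label{coer}
c\|\cL^\alpha v\|_{L^2}^2\le\cD_\rho(v,v)\le C\|\cL^\alpha v\|_{L^2}^2,\qquad
\cD_\rho(v,v)\ge c\|v\|_{H^\alpha}^2\ \text{ if }\int\rho v\dd x=0,
\end{equation}
with constants depending on $\rho$ only through $\min\rho$ and $\max\rho$. By the Lax--Milgram lemma, if $\int\rho f\dd x=0$, then there is a unique $V\in H^\alpha$ with
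\begin{equation}\label{LM}
\cA_\rho V=f,\qquad\int\rho V\dd x=0,\qquad\text{and it satisfies}\quad\|V\|_{H^\alpha}\le C\|\rho f\|_{H^{-\alpha}}.
\end{equation}
We denote by $V[\rho]$ the solution for $f=-\nabla h(\rho)$, for which $\rho f=-\nabla p(\rho)$. The limit system \eqref{lim0} with zero momentum then reads
\begin{equation}\label{lim}
\partial_t\rho+\nabla\cdot(\rho V[\rho])=0.
\end{equation}
We always use the notation
\[
q=\cL^{2\alpha}\rho,\qquad G=q/\rho,\qquad J=\rho V[\rho],
\]
so that
\begin{equation}\label{Jeq}
\cL^{2\alpha}J=GJ-\nabla h(\rho),\qquad\int J\dd x=0.
\end{equation}
Bootstrapping in \eqref{Jeq} shows that $V[\rho]$ is smooth. It also depends smoothly on $\rho$, because it is obtained by applying to $-\nabla p(\rho)$ the inverse of the operator $V\mapsto\rho\cA_\rho V+\int\rho V\dd x$, which is polynomial in $\rho$.

\subsection{Main results}
From now on $N\ge1$ and $\alpha\in(0,1)$ are arbitrary, and $\gamma$ satisfies \eqref{range}. We begin with global regularity.

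\begin{thm}[Global well-posedness for large data]\label{main}
There is $k_0=k_0(N,\alpha)$ with the following property. For every even integer $k\ge k_0$ and every $R\ge1$ there are constants $\kappa_0,C,\mu>0$ such that, if $\kappa\ge\kappa_0$ and the smooth data satisfy $\rho_0>0$, \eqref{norm} and
\begin{equation}\label{data}
\|\rho_0\|_{H^k}+\|u_0\|_{H^k}+\|1/\rho_0\|_{L^\infty}\le R,
\end{equation}
then \eqref{eq1}--\eqref{eq3} has a unique global smooth solution. For all $t\ge0$ it satisfies
\begin{equation}\label{decay}
C^{-1}\le\rho(t,x)\le C,\qquad\|\rho(t)-1\|_{H^{k-1}}+\|u(t)\|_{H^{k-1}}\le Ce^{-\mu t/\kappa}.
\end{equation}
\end{thm}

\begin{rem}
The range \eqref{range} contains $\gamma=2$ for all $N$ and $\alpha$. It contains the isothermal law when $N=1$. It contains $\gamma=1+\frac2N$ when $N=2$, and when $N=3$ and $\alpha\le\frac12$. We do not know whether the restriction on $\gamma$ is necessary. The threshold $\kappa_0$ depends on $R$, so the theorem does not assert regularity of all data at one fixed coupling.
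\end{rem}

At a fixed coupling, the scaling \eqref{scaling} converts Theorem \ref{main} into the following statement.

\begin{cor}[Dense or finely structured flocks]\label{dense}
Consider \eqref{eq1}--\eqref{eq2} with $\kappa=1$, and let $(\rho_0,u_0)$ and $\kappa_0$ be as in Theorem \ref{main}. If $\lambda\ge1$ and $j\in\mathbb N$ satisfy $\lambda^{\frac{3-\gamma}2}j^{2\alpha-1}\ge\kappa_0$, then the datum $\big(\lambda\rho_0(jx),u_0(jx)\big)$ generates a global smooth solution, which converges exponentially to $(\lambda,0)$.
\end{cor}

\begin{rem}
One may take $j=1$ and $\lambda$ large. If $\alpha>\frac12$, one may also take $\lambda=1$ and $j$ large. The ratio $\max\rho_0/\min\rho_0$ is invariant under these scalings. It is arbitrary here, whereas it is close to $1$ in \cite{BMTX,BTX,CTT,CJ}.
\end{rem}

The second theorem concerns the limit system, for which no large parameter is needed.

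\begin{thm}[The strong alignment limit]\label{limit}
For every smooth $\rho_0>0$ with $\int\rho_0\dd x=1$, equation \eqref{lim} has a unique global smooth positive solution $\rho$ with $\rho(0)=\rho_0$. It converges exponentially to $1$ in every $H^l$. The function $\max_xG(t,x)$ is nonincreasing, and $\min_xG(t,x)$ is nondecreasing.

Moreover, let $u_0$ be smooth and satisfy \eqref{norm}, and let $(\rho^\kappa,u^\kappa)$ be the solutions of Theorem \ref{main}. Then for every $l\ge0$,
\begin{equation}\label{conv}
\lim_{\kappa\to\infty}\ \sup_{t\ge0}\|\rho^\kappa(\kappa t)-\rho(t)\|_{H^l}=0.
\end{equation}
\end{thm}

\subsection{Elementary estimates}
We collect the classical inequalities used below; see \cite{BCD,KP}, and \cite{BOZ} for the periodic setting.

\begin{lem}[Products, commutators and compositions]\label{elem}
Let $r>0$, and let $Y$ be $H^r$ or $\cC^r$. Then
\[
\|fg\|_Y\le C\big(\|f\|_{L^\infty}\|g\|_Y+\|g\|_{L^\infty}\|f\|_Y\big).
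\]
If $P=\cL^r$ with $r>1$, or $P=\partial^\nu$ with $1\le|\nu|\le r$, then
\begin{equation}\label{comm}
\|[P,f]g\|_{L^2}\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{r-1}}+\|\nabla f\|_{H^{r-1}}\|g\|_{L^\infty}\big).
\end{equation}
If $\Phi\in C^\infty(0,\infty)$ and $A^{-1}\le\rho\le A$, then $\|\Phi(\rho)-\Phi(1)\|_Y\le C(\Phi,A)\|\rho-1\|_Y$.
\end{lem}

We also use interpolation in the scales $H^r$ and $\cC^r$, and the embeddings $L^\infty\subset\cC^0$ and $H^{r+N/2}\subset\cC^r$. For $f$ of mean zero, $\|f\|_{\cC^{r+2\alpha}}\le C\|\cL^{2\alpha}f\|_{\cC^r}$.

The next lemma follows from \cite[Theorem 2.1]{CTT}. That theorem is stated for $\kappa=1$, and \eqref{scaling} reduces any $\kappa>0$ to this case.

\begin{lem}[Local well-posedness]\label{local}
For smooth data with $\rho_0>0$, problem \eqref{eq1}--\eqref{eq3} has a unique smooth solution with positive density on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$ and $k>\frac N2+2$, then $\|\rho\|_{H^k}+\|u\|_{H^k}+\|1/\rho\|_{L^\infty}$ is unbounded on this interval.
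\end{lem}

\section{A maximum principle for the limit system}

In this section we derive a priori estimates for \eqref{lim} with a forcing term. The first three lemmas concern a fixed smooth function $\rho>0$ with $\int\rho\dd x=1$.

\begin{lem}[Signs at the extrema of $G$]\label{sign}
\

\noindent{\rm(i)} If $G$ attains its maximum $a$ at $x_0$, then $a\ge0$ and $-\Delta\rho(x_0)\ge a^{1/\alpha}\rho(x_0)$.

\noindent{\rm(ii)} If $G$ attains its minimum at $x_0$, then
\[
\rho(x_0)\Delta\rho(x_0)\ge\theta|\nabla\rho(x_0)|^2,\qquad\theta:=\frac{2-2\alpha}{N+1-2\alpha}=2-\gamma_*.
\]
Consequently, $\Delta h(\rho)\le0$ at every maximum point of $G$, and $\Delta h(\rho)\ge0$ at every minimum point of $G$.
\end{lem}

Part (i) is the counterpart of the result of \cite{DFGP} mentioned in the introduction. We prove it in the form needed here.

\begin{proof}
The last assertion follows from (i), (ii), \eqref{range} and
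\[
\Delta h(\rho)=h'(\rho)\Big(\Delta\rho-(2-\gamma)\frac{|\nabla\rho|^2}{\rho}\Big).
\]
If $\rho$ is constant there is nothing to prove. Otherwise $\min G<0<\max G$, since $\int\rho G\dd x=0$. In either case put $a=G(x_0)\neq0$ and
\[
g=(\cL^{2\alpha}-a)\rho=\rho\,(G-a).
\]
Then $g(x_0)=0$. We have $g\le0$ in case (i), and $g\ge0$ in case (ii).

The function $z\mapsto(z^\alpha-a)^{-1}$ is meromorphic on $\mathbb C\setminus(-\infty,0]$, is bounded near $0$, and vanishes at infinity. It has no pole if $a<0$, and a single simple pole at $b=a^{1/\alpha}$ if $a>0$. Cauchy's formula on a keyhole contour gives
\begin{equation}\label{kato}
\frac1{z^\alpha-a}=\int_0^\infty\frac{\chi(\lambda)}{z+\lambda}\dd\lambda+\mathbf 1_{\{a>0\}}\frac{b^{1-\alpha}}{\alpha(z-b)},\qquad
\chi(\lambda)=\frac{\sin\pi\alpha}{\pi}\,\frac{\lambda^\alpha}{|\lambda^\alpha e^{i\pi\alpha}-a|^2}>0.
\end{equation}
For $a<0$ this is Kato's formula \cite{Kato}. Since $\int_0^\infty\chi(\lambda)\lambda^{-1}\dd\lambda<\infty$, the identity extends to $z=0$. The resolvent $R_\lambda=(\lambda-\Delta)^{-1}$ preserves positivity and has norm $1/\lambda$ on $L^\infty$. We may therefore substitute $z=-\Delta$ through Fourier series, and differentiate the resulting integrals in $x$.

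\smallskip
\noindent\emph{Proof of (i).} Multiply \eqref{kato} by $(z-b)(z^\alpha-a)$, and use $\frac{z-b}{z+\lambda}=1-\frac{\lambda+b}{z+\lambda}$. This gives
\[
(-\Delta-b)\rho=\frac{b^{1-\alpha}}\alpha\,g+\int_0^\infty\chi(\lambda)\big(g-(\lambda+b)R_\lambda g\big)\dd\lambda.
\]
At $x_0$ we have $g=0$ and $R_\lambda g\le0$, so the right side is nonnegative.

\smallskip
\noindent\emph{Proof of (ii).} Now $\rho=\int_0^\infty\chi(\lambda)R_\lambda g\dd\lambda$. Let $P_t(r)=(4\pi t)^{-N/2}e^{-r^2/4t}$, and let $B_\lambda(r)=\int_0^\infty e^{-\lambda t}P_t(r)\dd t$ be the radial kernel of $R_\lambda$ on $\R^N$. For $r>0$ define
\[
K(r)=\int_0^\infty\chi(\lambda)B_\lambda(r)\dd\lambda,\qquad
S(r)=\int_0^\infty\lambda\chi(\lambda)B_\lambda(r)\dd\lambda=K''(r)+\frac{N-1}rK'(r).
\]
Note that $B_\lambda'<0$, and that $\Delta R_\lambda g(x_0)=\lambda R_\lambda g(x_0)$ because $g(x_0)=0$. Writing $g_0(y)=g(x_0+y)\ge0$, Tonelli's theorem gives
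\begin{gather*}
\rho(x_0)=\int_{\R^N}K(|y|)g_0(y)\dd y,\qquad\Delta\rho(x_0)=\int_{\R^N}S(|y|)g_0(y)\dd y,\\
|\nabla\rho(x_0)|\le\int_{\R^N}|K'(|y|)|\,g_0(y)\dd y.
\end{gather*}
By the Cauchy--Schwarz inequality, it suffices to prove $\theta(K')^2\le KS$. We need two facts.

First, $B_\lambda(r)=e^{-\sqrt\lambda r}/(2\sqrt\lambda)$ if $N=1$, while
\[
B_\lambda(r)=c_N\lambda^{\frac{N-2}2}\int_1^\infty e^{-\sqrt\lambda\,r\tau}(\tau^2-1)^{\frac{N-3}2}\dd\tau\qquad\text{if }N\ge2.
\]
Thus $K$ is the Laplace transform of a positive measure, and
\begin{equation}\label{K1}
(K')^2\le KK''.
\end{equation}

Second, let $U(t)=\int_0^\infty e^{-\lambda t}\chi(\lambda)\dd\lambda$. Then
\[
K=\int_0^\infty UP_t\dd t,\qquad|K'|=\frac r2\int_0^\infty\frac Ut\,P_t\dd t,\qquad S=\int_0^\infty(-U')P_t\dd t.
\]
By \eqref{kato}, the Laplace transform of $U$ is $(z^\alpha+|a|)^{-1}=\int_0^\infty e^{-|a|\tau}e^{-\tau z^\alpha}\dd\tau$. Let $f\ge0$ be the one-sided stable density, whose Laplace transform is $e^{-z^\alpha}$. Uniqueness of Laplace transforms and the substitution $\tau=t^\alpha y$ give
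\[
U(t)=\int_0^\infty e^{-|a|\tau}\tau^{-1/\alpha}f(t\tau^{-1/\alpha})\dd\tau=t^{\alpha-1}\int_0^\infty e^{-|a|t^\alpha y}\,y^{-1/\alpha}f(y^{-1/\alpha})\dd y.
\]
Hence $t^{1-\alpha}U$ is nonincreasing, that is, $-U'\ge(1-\alpha)U/t$. It follows that
\begin{equation}\label{K2}
S\ge(2-2\alpha)\,|K'|/r.
\end{equation}
Combining \eqref{K1} and \eqref{K2}, we conclude that
\[
\frac{(K')^2}K\le K''=S+\frac{N-1}r|K'|\le\Big(1+\frac{N-1}{2-2\alpha}\Big)S=\frac S\theta.\qedhere
\]
\end{proof}

A bound on $G$ rules out both vacuum and concentration.

\begin{lem}[Density bounds]\label{bounds}
If $\|G\|_{L^\infty}\le M$, then there is $C=C(M)$ such that
\[
C^{-1}\le\rho\le C,\qquad\|q\|_{L^\infty}+\|\rho\|_{H^{2\alpha}}+\|\rho\|_{\cC^{2\alpha}}\le C.
\]
\end{lem}

\begin{proof}
The kernel $\phi$ is bounded below on the unit cube. At a minimum point $x_0$ of $\rho$ we therefore have
\[
M\min\rho\ge-q(x_0)=\int_{\R^N}\phi(y)\big(\rho(x_0+y)-\min\rho\big)\dd y\ge c\,(1-\min\rho).
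\]
This is the lower bound. For each $r>0$, the periodization of $\phi\mathbf 1_{\{|y|>r\}}$ is bounded by a constant $C_r$. At a maximum point $x_1$ of $\rho$,
\[
M\max\rho\ge\int_{|y|>r}\phi(y)\big(\max\rho-\rho(x_1+y)\big)\dd y\ge c\,r^{-2\alpha}\max\rho-C_r.
\]
Choosing $c\,r^{-2\alpha}=M+1$ gives the upper bound. The remaining bounds follow from $\cL^{2\alpha}\rho=q=\rho G$.
\end{proof}

Next we show that the same bound makes all nonlinear terms weaker than the dissipation.

\begin{lem}[Dissipation estimate]\label{diss}
There is $n_0=n_0(N,\alpha)$ with the following property. Let $n\ge n_0$ be an even integer and $m=n+1+\alpha$. If $\|G\|_{L^\infty}\le M$ and $V=V[\rho]$, then
\begin{equation}\label{dissest}
\int\cL^nq\ \cL^n\big(\Delta h(\rho)-\nabla\cdot(qV)\big)\dd x\le-c\|\rho\|_{H^m}^2+C,
\end{equation}
where $c$ and $C$ depend on $\rho$ only through $M$.
\end{lem}

\begin{proof}
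Put $\eta=\frac14\min\{\alpha,1-2\alpha\}$ if $\alpha<\frac12$, and $\eta=\frac14(1-\alpha)$ if $\alpha\ge\frac12$. Let $X=\|\rho\|_{H^m}\ge1$, and define $\omega\ge1$ by $X=\omega^{m-2\alpha}$. Interpolating with the bounds of Lemma \ref{bounds}, we get
\begin{equation}\label{interp}
\|\rho\|_{H^r}\le C\omega^{(r-2\alpha)_+}\quad(0\le r\le m),\qquad\|\rho\|_{\cC^r}\le C\omega^{(r-2\alpha)_++\eta}\quad(0<r\le2).
\end{equation}
For the second bound we interpolate between $\cC^{2\alpha}$ and $\cC^{m-N/2}$. When $r>2\alpha$ this gives the exponent $(r-2\alpha)\frac{m-2\alpha}{m-2\alpha-N/2}$, which is at most $r-2\alpha+\eta$ if $n_0$ is large. We also take $n_0\ge N+3$. In particular, $\|\rho\|_{H^{m-r}}\le CX\omega^{-r}$ for $0\le r\le2$.

\smallskip
\noindent\emph{Step 1: Estimates of the momentum.}
By \eqref{LM}, $\|J\|_{L^2}\le C\|\rho\|_{H^{1-\alpha}}$. By \eqref{Jeq},
\[
\|J\|_{\cC^\alpha}\le C\big(\|J\|_{L^\infty}+\|\rho\|_{\cC^{1-\alpha}}\big).
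\]
Since $\|J\|_{L^\infty}\le\delta\|J\|_{\cC^\alpha}+C_\delta\|J\|_{L^2}$ for every $\delta>0$, we obtain
\begin{equation}\label{Jinf}
\|J\|_{L^\infty}\le C\big(\|\rho\|_{H^{1-\alpha}}+\|\rho\|_{\cC^{1-\alpha}}\big)\le
\begin{cases}C\omega^{(1-3\alpha)_++\eta},&\alpha<\frac12,\\ C,&\alpha\ge\frac12.\end{cases}
\end{equation}
Lemma \ref{elem} gives $\|G\|_{H^r}\le C\|\rho\|_{H^{r+2\alpha}}$ for $r>0$, and hence
\begin{equation}\label{GJ}
\|GJ\|_{H^r}\le C\big(\|J\|_{H^r}+\|J\|_{L^\infty}\|\rho\|_{H^{r+2\alpha}}\big).
\end{equation}
Insert this in \eqref{Jeq}, and absorb the lower order norm of $J$ by interpolation. For $r>2\alpha$ this yields
\begin{equation}\label{JH}
\|J\|_{H^r}\le C\big(\|J\|_{L^\infty}\|\rho\|_{H^r}+\|\rho\|_{H^{r+1-2\alpha}}\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: The pressure term.}
Since $2n+2\alpha=2(m-1)$, the left side of \eqref{dissest} equals $I_1+I_2$, where
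\[
I_1=-\int\cL^{m-1}\nabla\rho\cdot\cL^{m-1}\big(h'(\rho)\nabla\rho\big)\dd x,\qquad
I_2=\int\cL^{m-1}\nabla\rho\cdot\cL^{m-1}(GJ)\dd x.
\]
We have $h'(\rho)\ge c$ and $\|\nabla\rho\|_{L^\infty}\le C\|\rho\|_{\cC^{1+\eta}}\le C\omega^{(1-2\alpha)_++2\eta}$. The commutator estimate \eqref{comm} then gives
\[
I_1\le-c\|\cL^m\rho\|_{L^2}^2+CX\|\nabla\rho\|_{L^\infty}\|\rho\|_{H^{m-1}}\le-cX^2+C+CX^2\omega^{-\min\{1,2\alpha\}+2\eta}.
\]

\smallskip
\noindent\emph{Step 3: The transport term.}
If $\alpha<\frac12$, then \eqref{Jinf}--\eqref{JH} give
\[
|I_2|\le CX\big(\|\rho\|_{H^{m-2\alpha}}+\|J\|_{L^\infty}\|\rho\|_{H^{m-1+2\alpha}}\big)\le CX^2\big(\omega^{-2\alpha}+\omega^{-\min\{\alpha,1-2\alpha\}+\eta}\big).
\]

If $\alpha\ge\frac12$, we use the transport structure. As $n$ is even, $\cL^n$ is a differential operator, and
\[
I_2=-\int\cL^nq\,\Big(V\cdot\nabla\cL^nq+\sum_i[\cL^n\partial_i,V_i]q\Big)\dd x.
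\]
Integration by parts, \eqref{comm} and $\|q\|_{L^\infty}\le C$ give
\[
|I_2|\le C\|\nabla V\|_{L^\infty}\|q\|_{H^n}^2+C\|V\|_{H^{n+1}}\|q\|_{H^n}.
\]
Here $\|q\|_{H^n}\le CX\omega^{\alpha-1}$. By \eqref{Jinf}, \eqref{JH} and $V=J/\rho$, we also have $\|V\|_{H^{n+1}}\le C\|\rho\|_{H^{m-\alpha}}\le CX\omega^{-\alpha}$. Since $2-2\alpha\le1\le2\alpha$, equation \eqref{Jeq} gives
\[
\|J\|_{\cC^1}\le C\big(\|GJ\|_{L^\infty}+\|\rho\|_{\cC^{2-2\alpha}}\big)\le C,\qquad\text{and so}\qquad\|V\|_{\cC^1}\le C.
\]
Interpolating with $\|V\|_{\cC^{n+1-N/2}}\le CX$, we find
\[
\|\nabla V\|_{L^\infty}\le C\|V\|_{\cC^{1+\eta}}\le CX^{\eta/(n-N/2)}\le C\omega^{2\eta}.
\]
Therefore $|I_2|\le CX^2(\omega^{2\alpha-2+2\eta}+\omega^{-1})$.

In both cases every error term is $X^2$ times a negative power of $\omega$, that is, a power of $X$ smaller than $2$. Young's inequality proves \eqref{dissest}.
\end{proof}

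We can now treat the evolution equation.

\begin{lem}[A priori estimates]\label{apriori}
Let $\rho>0$ be smooth on $[0,T]\times\T^N$, with $\int\rho\dd x=1$ and
\begin{equation}\label{forced}
\partial_t\rho+\nabla\cdot(\rho V[\rho])=F.
\end{equation}
Put $\widetilde F=(\cL^{2\alpha}F-GF)/\rho$. Then, for almost every $t$,
\begin{equation}\label{maxprin}
\frac{d}{dt}\max_xG\le\|\widetilde F\|_{L^\infty},\qquad\frac{d}{dt}\min_xG\ge-\|\widetilde F\|_{L^\infty}.
\end{equation}
If $|G|\le M$ on $[0,T]\times\T^N$ and $n\ge n_0$ is even, then
\begin{equation}\label{Hn}
\sup_{0\le t\le T}\|\rho(t)\|_{H^n}\le C(M)\Big(\|\rho(0)\|_{H^{n+2}}+\int_0^T\|F\|_{H^{n+2}}\dd t\Big),
\end{equation}
with a constant independent of $T$.
\end{lem}

\begin{proof}
Let $V=V[\rho]$. Apply $\cL^{2\alpha}$ to \eqref{forced}, and use \eqref{Jeq} with $GJ=qV$. This gives
\begin{equation}\label{qeq}
\partial_tq+\nabla\cdot(qV)=\Delta h(\rho)+\cL^{2\alpha}F.
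\end{equation}
Subtracting $G$ times \eqref{forced}, we get
\[
\partial_tG+V\cdot\nabla G=\frac{\Delta h(\rho)}\rho+\widetilde F.
\]
The functions $\max_xG$ and $\min_xG$ are Lipschitz in $t$. Where they are differentiable, their derivatives equal $\partial_tG$ at an extremal point. Hence Lemma \ref{sign} gives \eqref{maxprin}.

Next, let $Z=(1+\|\cL^nq\|_{L^2}^2)^{1/2}$, so that $1\le Z\le C\|\rho\|_{H^m}$. By \eqref{qeq} and Lemma \ref{diss},
\[
ZZ'+cZ^2\le C+CZ\|F\|_{H^{n+2}}.
\]
Thus $Z'+cZ\le C+C\|F\|_{H^{n+2}}$. Integration gives \eqref{Hn}, since $\|\rho(0)\|_{H^{n+2}}\ge1$.
\end{proof}

\section{Global regularity for large data}

In this section $(\rho,v)$ is a smooth solution of \eqref{eps} with $0<\e\le1$, whose data satisfy \eqref{norm} and \eqref{data}. We write $\sigma=\rho-1$ and fix
\[
s=\lfloor N/2\rfloor+3,\qquad k_0=\max\{n_0,s+1\}+6,\qquad n=k-6.
\]
The quantity to be controlled is
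\[
\cN(T)=\sup_{0\le t\le T}\Big(\|\rho\|_{H^k}^2+\e^2\|v\|_{H^k}^2+\|1/\rho\|_{L^\infty}\Big)+\int_0^T\|v\|_{H^k}^2\dd t.
\]

\begin{lem}[Propagation of bounds]\label{prop}
There are $B_0$, $C$, $\mu>0$, depending on the data only through $R$, with the following property. For every $B\ge1$ there is $\e_0=\e_0(R,B)>0$ such that, if $\e\le\e_0$ and $\cN(T)\le B$, then $\cN(T)\le B_0$ and
\begin{equation}\label{L2dec}
\e^2\|v(t)\|_{L^2}^2+\|\sigma(t)\|_{L^2}^2\le Ce^{-\mu t},\qquad0\le t\le T.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{dense}]
We may assume $B_0\ge2R^2+R\ge\cN(0)$. Take $B=2B_0$ and $\kappa_0=1/\e_0$. The function $\cN$ is continuous on the interval of existence. By Lemma \ref{prop}, it takes no value in $(B_0,2B_0]$. Hence $\cN\le B_0$ on the whole interval, and Lemma \ref{local} shows that the solution is global. Interpolating between \eqref{L2dec} and the $H^k$ bound, and returning to the original variables, we obtain \eqref{decay} with a smaller $\mu$.

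For the corollary, apply the theorem to $(\rho_0,\lambda^{(1-\gamma)/2}u_0)$ with $\kappa=\lambda^{(3-\gamma)/2}j^{2\alpha-1}$, and then use \eqref{scaling}.
\end{proof}

The proof of Lemma \ref{prop} needs two estimates that are uniform in $\e$. The first is an energy estimate in which the highest norms enter at most quadratically. For an integer $l\ge s$, define
\[
E_l=\sum_{|\nu|\le l}\int\Big(\e^2\rho|\partial^\nu v|^2+h'(\rho)|\partial^\nu\sigma|^2\Big)\dd x.
\]

\begin{lem}[$H^l$ energy estimate]\label{energy}
Suppose that $\|\rho\|_{H^s}+\|1/\rho\|_{L^\infty}\le A$. Then $E_l$ is equivalent to $\e^2\|v\|_{H^l}^2+\|\sigma\|_{H^l}^2$, and
\begin{equation}\label{El}
\frac d{dt}E_l+c\|v\|_{H^l}^2\le C\|\nabla v\|_{L^\infty}E_l+C\big(\|\sigma\|_{H^s}^2+\|v\|_{H^{s-1}}^2\big)\|\sigma\|_{H^l}^2+C\|v\|_{L^2}^2.
\end{equation}
The constants depend on $A$ and $l$, but not on $\e$.
\end{lem}

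\begin{proof}
Let $\sigma_\nu=\partial^\nu\sigma$ and $v_\nu=\partial^\nu v$. Then
\begin{align*}
(\partial_t+v\cdot\nabla)\sigma_\nu+\rho\nabla\cdot v_\nu&=-[\partial^\nu,v]\cdot\nabla\sigma-[\partial^\nu,\rho]\nabla\cdot v,\\
\e^2(\partial_t+v\cdot\nabla)v_\nu+h'(\rho)\nabla\sigma_\nu+\cA_\rho v_\nu&=-\e^2[\partial^\nu,v]\cdot\nabla v-[\partial^\nu,h'(\rho)]\nabla\sigma-[\partial^\nu,\cA_\rho]v.
\end{align*}
Multiply these equations by $h'(\rho)\sigma_\nu$ and $\rho v_\nu$ respectively, integrate, and sum. The weight $h'(\rho)$ satisfies $\partial_th'+\nabla\cdot(h'v)=(h'-\rho h'')\nabla\cdot v$. The two top order coupling terms add up to $-\int\nabla p'(\rho)\cdot v_\nu\,\sigma_\nu\dd x$. Using \eqref{coer} for the dissipation, and \eqref{comm} for the four local commutators, we obtain
\begin{align}
\frac12\frac d{dt}E_l+c\|v\|_{H^{l+\alpha}}^2\le{}&C\|\nabla v\|_{L^\infty}E_l+C\|\nabla\sigma\|_{L^\infty}\|\sigma\|_{H^l}\|v\|_{H^l}\nonumber\\
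&+C\|v\|_{H^{l+\alpha}}\sum_{|\nu|\le l}\big\|[\partial^\nu,\cA_\rho]v\big\|_{H^{-\alpha}}.\label{El0}
\end{align}
Here we also used that multiplication by the Lipschitz function $\rho$ is bounded on $H^\alpha$.

The commutator $[\partial^\nu,\cA_\rho]v$ is the bilinear Fourier multiplier acting on $\hat v(\xi)\hat\sigma(\zeta)$ with symbol
\[
\mathfrak m(\xi,\zeta)=\big(|\xi+\zeta|^{2\alpha}-|\zeta|^{2\alpha}\big)\big((i\xi+i\zeta)^\nu-(i\xi)^\nu\big).
\]
This symbol vanishes if $\xi=0$ or $\zeta=0$. For nonzero frequencies, the mean value theorem gives
\[
\langle\xi+\zeta\rangle^{-\alpha}|\mathfrak m(\xi,\zeta)|\le C\begin{cases}|\xi|^{l-1+\alpha}|\zeta|^{1+\alpha},&|\zeta|\le2|\xi|,\\|\xi|\,|\zeta|^{l-1+\alpha},&|\zeta|>2|\xi|.\end{cases}
\]
In the first case we used $\langle\xi+\zeta\rangle^{-\alpha}\le C|\xi|^{-\alpha}|\zeta|^\alpha$. Since $s>\frac N2+2$, Young's convolution inequality yields
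\[
\big\|[\partial^\nu,\cA_\rho]v\big\|_{H^{-\alpha}}\le C\|\sigma\|_{H^s}\|v\|_{H^{l-1+\alpha}}+C\|v\|_{H^{s-1}}\|\sigma\|_{H^l}.
\]
Insert this in \eqref{El0}. The bound $\|v\|_{H^{l-1+\alpha}}\le\delta\|v\|_{H^{l+\alpha}}+C_\delta\|v\|_{L^2}$ and Young's inequality give \eqref{El}.
\end{proof}

The second estimate is the decay of the physical energy. We use the cross term of \cite[Section 5]{CTT}, in the spirit of \cite{STW}, and keep track of $\e$.

\begin{lem}[Decay of the physical energy]\label{physical}
Suppose that $A^{-1}\le\rho\le A$ and $\e^2\|\rho\|_{H^s}\le1$ on $[0,T]$. Then there are $\mu,C>0$, depending only on $A$ and $R$, such that
\[
\sup_{0\le t\le T}e^{\mu t}\big(\e^2\|v\|_{L^2}^2+\|\sigma\|_{L^2}^2\big)+\int_0^Te^{\mu t}\|v\|_{L^2}^2\dd t\le C.
\]
\end{lem}

\begin{proof}
Define $H$ by $H''=h'$ and $H(1)=H'(1)=0$, so that $H(\rho)$ is comparable to $\sigma^2$. The energy $\mathcal E=\int(\frac12\e^2\rho|v|^2+H(\rho))\dd x$ satisfies
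\[
\mathcal E'=-\cD_\rho(v,v)\le-c\|v\|_{H^\alpha}^2.
\]
Let $\psi$ be the mean zero solution of $-\Delta\psi=\sigma$, and put $\mathcal I=\e^2\int\rho v\cdot\nabla\psi\dd x$. Then $|\mathcal I|\le C\mathcal E$, and
\[
\mathcal I'=-\int(\rho^\gamma-1)\sigma\dd x-\cD_\rho(v,\nabla\psi)+\e^2\int\big(\rho v\otimes v:\nabla^2\psi+\rho v\cdot\nabla\psi_t\big)\dd x.
\]
We have $(\rho^\gamma-1)\sigma\ge\sigma^2$, as well as
\[
\|\nabla\psi\|_{H^\alpha}\le C\|\sigma\|_{L^2},\qquad\e^2\|\nabla^2\psi\|_{L^\infty}\le C,\qquad\|\nabla\psi_t\|_{L^2}\le\|\rho v\|_{L^2}.
\]
Hence $\mathcal I'\le-\frac12\|\sigma\|_{L^2}^2+C\|v\|_{H^\alpha}^2$. For small $\delta=\delta(A)$, the quantity $\mathcal Y=\mathcal E+\delta\mathcal I$ is equivalent to $\mathcal E$ and satisfies $\mathcal Y'+\mu\mathcal Y+c\|v\|_{L^2}^2\le0$. Since $\e v(0)=u_0$, we have $\mathcal Y(0)\le C$, and integration proves the lemma.
\end{proof}

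\begin{proof}[Proof of Lemma \ref{prop}]
Constants with a subscript $B$ may depend on $B$ and $R$, while the others may depend on $R$ but not on $B$. No constant depends on $\e$ or $T$. We decrease $\e_0$ finitely many times, starting with $\e_0^2B\le1$.

\smallskip
\noindent\emph{Step 1: Integrability in time.}
The hypothesis gives $C_B^{-1}\le\rho\le C_B$. Lemma \ref{physical} therefore applies, with a rate $\mu_B>0$. We have
\[
\|v\|_{H^{k-1}}\le C\big(e^{\mu_Bt}\|v\|_{L^2}^2\big)^{\frac1{2k}}\big(\|v\|_{H^k}^2\big)^{\frac{k-1}{2k}}e^{-\frac{\mu_Bt}{2k}},
\]
and $\|\sigma\|_{H^{k-1}}$ decays exponentially by interpolation. H\"older's inequality gives
\begin{equation}\label{L1}
\int_0^T\big(\|v\|_{H^{k-1}}+\|\sigma\|_{H^{k-1}}\big)\dd t\le C_B.
\end{equation}

\smallskip
\noindent\emph{Step 2: Relaxation of the velocity.}
Let $V=V[\rho]$ and $w=v-V$. Then $\int\rho w\dd x=0$, and $\rho$ solves \eqref{forced} with $F=-\nabla\cdot(\rho w)$. We show that $F$ is small.

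The function $G$ is bounded by $C_B$ in the algebra $H^{k-2}$. Hence \eqref{Jeq} gives
\[
\|J\|_{H^{k-2+2\alpha}}\le C_B\big(\|J\|_{H^{k-2}}+\|\sigma\|_{H^{k-1}}\big).
\]
By interpolation and \eqref{LM}, it follows that $\|V\|_{H^{k-2}}\le C_B\|\sigma\|_{H^{k-1}}$. With \eqref{L1}, we obtain
\begin{equation}\label{whigh}
\int_0^T\|w\|_{H^{k-2}}\dd t\le C_B.
\end{equation}

Differentiating the definition of $V$ in time gives
\[
\cA_\rho V_t=-\nabla\big(h'(\rho)\rho_t\big)-\cA_{\rho_t}V,\qquad\int\rho V_t\dd x=-\int\rho_tV\dd x.
\]
Both right sides are bounded in $L^2$ by $C_B\|\rho_t\|_{H^2}\le C_B\|v\|_{H^3}$. Applying \eqref{LM} to $V_t-\int\rho V_t\dd x$, we deduce that
\[
\|V_t+v\cdot\nabla V\|_{L^2}\le C_B\|v\|_{H^3}.
\]
By \eqref{eps}, $w$ satisfies
\[
\e^2(\partial_tw+v\cdot\nabla w)+\cA_\rho w=-\e^2(V_t+v\cdot\nabla V).
\]
Test this equation with $\rho w$ and use \eqref{coer}. For $y=\|\sqrt\rho\,w\|_{L^2}$ we find
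\[
\e^2y'+c_By\le C_B\e^2\|v\|_{H^3},\qquad y(0)\le C_B/\e.
\]
Thus $\int_0^T\|w\|_{L^2}\dd t\le C_B\e$, by \eqref{L1}. Interpolating with \eqref{whigh}, and recalling that $n+2=k-4$, we arrive at
\begin{equation}\label{Fsmall}
\int_0^T\|F\|_{H^{n+2}}\dd t\le C_B\int_0^T\|w\|_{H^{k-3}}\dd t\le C_B\,\e^{\frac1{k-2}}.
\end{equation}

\smallskip
\noindent\emph{Step 3: Density bounds independent of $B$.}
In Lemma \ref{apriori} we have $\|\widetilde F\|_{L^\infty}\le C_B\|F\|_{H^{n+2}}$. For small $\e_0$, \eqref{maxprin} and \eqref{Fsmall} therefore give
\[
\|G(t)\|_{L^\infty}\le\|G(0)\|_{L^\infty}+1\le C,\qquad\int_0^T\|F\|_{H^{n+2}}\dd t\le1.
\]
Lemma \ref{bounds} and \eqref{Hn} now yield
\begin{equation}\label{indep}
C^{-1}\le\rho\le C,\qquad\|\rho(t)\|_{H^n}\le C.
\end{equation}
We apply Lemma \ref{physical} again, this time with $A$ independent of $B$. This proves \eqref{L2dec}. Since $n>s$, interpolation with \eqref{indep} gives a rate $\mu_1>0$, independent of $B$, such that
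\begin{equation}\label{lowdec}
\int_0^Te^{\mu_1t}\big(\|\sigma\|_{H^s}^2+\|v\|_{L^2}^2\big)\dd t\le C.
\end{equation}

\smallskip
\noindent\emph{Step 4: The highest norms.}
By \eqref{indep}, Lemma \ref{energy} holds with constants independent of $B$. First take $l=s$. Since $\|\nabla v\|_{L^\infty}\le C\|v\|_{H^{s-1}}\le C_B/\e$ and $\|\sigma\|_{H^s}\le C$, the right side of \eqref{El} is at most
\[
C_B\e\|v\|_{H^s}^2+C\big(\|v\|_{H^{s-1}}^2+\|\sigma\|_{H^s}^2\big).
\]
Moreover, $\mu_1E_s\le C\e^2\|v\|_{H^s}^2+C\|\sigma\|_{H^s}^2$. Interpolate $H^{s-1}$ between $L^2$ and $H^s$, and take $\e_0$ small. This gives
\[
\frac d{dt}E_s+\mu_1E_s+c\|v\|_{H^s}^2\le C\big(\|\sigma\|_{H^s}^2+\|v\|_{L^2}^2\big).
\]
By \eqref{lowdec}, $\int_0^Te^{\mu_1t}\|v\|_{H^s}^2\dd t\le C$. Consequently,
\[
\int_0^T\big(\|\nabla v\|_{L^\infty}+\|v\|_{H^s}^2+\|\sigma\|_{H^s}^2\big)\dd t\le C.
\]
Now take $l=k$ in \eqref{El}. Since $E_k(0)\le C$, Gr\"onwall's inequality gives
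\[
\sup_{0\le t\le T}E_k+\int_0^T\|v\|_{H^k}^2\dd t\le C.
\]
Together with \eqref{indep}, this shows that $\cN(T)\le B_0$, with $B_0$ independent of $B$.
\end{proof}

\section{The strong alignment limit}

It remains to prove Theorem \ref{limit}.

\smallskip
\noindent\emph{Step 1: Uniqueness.}
Let $\rho_1,\rho_2$ be smooth positive solutions of \eqref{lim} on $[0,T]$ with the same datum. In this step, constants may depend on both solutions. Put $V_i=V[\rho_i]$ and $q_i=\cL^{2\alpha}\rho_i$, and let $\tilde\rho$, $\tilde q$, $\tilde V$ denote the differences $\rho_1-\rho_2$, $q_1-q_2$, $V_1-V_2$. We have $h(\rho_1)-h(\rho_2)=b\tilde\rho$ with a smooth function $b\ge c>0$, and
\[
\cA_{\rho_1}\tilde V=-\nabla(b\tilde\rho)-\cA_{\tilde\rho}V_2,\qquad\int\rho_1\tilde V\dd x=-\int\tilde\rho V_2\dd x.
\]
Since $\|\cA_{\tilde\rho}V_2\|_{H^{-\alpha}}\le C\|\tilde\rho\|_{H^\alpha}$, estimate \eqref{LM} gives $\|\tilde V\|_{H^\alpha}\le C\|\tilde\rho\|_{H^1}$. By \eqref{qeq},
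\[
\partial_t\tilde q+\nabla\cdot(\tilde qV_1)+\nabla\cdot(q_2\tilde V)=\Delta(b\tilde\rho).
\]
Test this equation with $\tilde q=\cL^{2\alpha}\tilde\rho$. As $b$ is smooth, the commutator $[\cL^\alpha\nabla,b]$ maps $H^\alpha$ to $L^2$. As $\tilde\rho$ has mean zero, we obtain
\[
\frac12\frac d{dt}\|\tilde q\|_{L^2}^2+c\|\tilde\rho\|_{H^{1+\alpha}}^2\le C\|\tilde q\|_{L^2}^2+C\|\tilde\rho\|_{H^{1+\alpha}}\|\tilde\rho\|_{H^1}.
\]
By interpolation, the last term is at most $\frac c2\|\tilde\rho\|_{H^{1+\alpha}}^2+C\|\tilde q\|_{L^2}^2$. Gr\"onwall's inequality gives $\tilde\rho=0$.

\smallskip
\noindent\emph{Step 2: Existence.}
Fix a smooth $u_0$ satisfying \eqref{norm}, for instance $u_0=0$, and let $\rho^\e$ be the corresponding densities in \eqref{eps}. Let $k\ge k_0$ be any even integer. By Section 4, for all small $\e$ the functions $\rho^\e$ are global, uniformly bounded below, and bounded in $L^\infty(0,\infty;H^k)$. Their time derivatives are bounded in $L^2(0,\infty;H^{k-1})$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every sequence $\e\to0$ has a subsequence along which $\rho^\e$ converges in $C([0,T];H^l)$, for all $T$ and $l$.

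Each $\rho^\e$ solves \eqref{forced}, with a forcing that tends to zero by \eqref{Fsmall}. Since $V[\cdot]$ is continuous, the limit $\rho$ is a positive solution of \eqref{lim} with datum $\rho_0$. It is smooth in $x$, and hence also in $t$ by the equation. The monotonicity of $\max_xG$ and $\min_xG$ is \eqref{maxprin} with $F=0$.

\smallskip
\noindent\emph{Step 3: Decay and uniform convergence.}
By Step 1, the whole family $\rho^\e$ converges to $\rho$ on bounded time intervals. By \eqref{decay}, for each $l$ there are $C,\mu>0$ such that $\|\rho^\e(t)-1\|_{H^l}\le Ce^{-\mu t}$ for all small $\e$. The limit $\rho$ satisfies the same bound. Hence the convergence is uniform on $[0,\infty)$, which is \eqref{conv}. The proof of Theorem \ref{limit} is complete.\qed

\begin{rem}
For $\gamma=2$ we have $h'=2$, and Lemma \ref{sign}(i) gives $\frac d{dt}\max_xG\le-2(\max_xG)^{1/\alpha}$ along \eqref{lim}. Every solution therefore satisfies
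\[
\cL^{2\alpha}\rho\le\Big(\frac{\alpha}{2(1-\alpha)t}\Big)^{\frac\alpha{1-\alpha}}\rho.
\]
By the proof of Lemma \ref{bounds}, the density at time $t>0$ is then bounded above by a constant that does not depend on the initial profile.
\end{rem}

\end{document}
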